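\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\def\l{\lambda}
\def\L{{\cal L}}
\def\p{\partial}
\def\Res{\mathop{\rm Res}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On a residue computation of the $G$-function\\
of Hurwitz Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Keywords: Hurwitz spaces, Frobenius manifolds, tau-functions, residue theorem

\vskip0.3cm
AMS subject classification: 32G99, 53D45

\vskip0.5cm
{\bf Abstract.}
Kokotov and Korotkin proved that the isomonodromic tau-function of a Frobenius
structure on the Hurwitz space $H_{g,N}(k_1,\dots,k_l)$ equals $\tau_B^{-1/2}$,
where $\tau_B$ is the Bergman tau-function, and computed the $G$-function in
genera $0$ and $1$. We obtain both results, for all $k_1,\dots,k_l$ and all
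primary differentials, by applying the residue theorem to two meromorphic
differentials. The argument uses no Dirichlet integrals, no variation of the
Bergman kernel and no inversion of power series.

\section{Introduction}

This note gives a short proof of the main result of \cite{KK} on the Frobenius
manifolds which Dubrovin \cite{D} attached to spaces of meromorphic functions
$\l$ on Riemann surfaces. The result has two parts. In every genus the
isomonodromic and Bergman tau-functions satisfy $\tau_I=\tau_B^{-1/2}$
(Proposition \ref{P1} below). In genera $0$ and $1$ the function $\tau_I$, and
with it the $G$-function, is given by a closed formula in the derivatives of a
uniformizing coordinate $z$ at the critical points and poles of $\l$
(Theorems \ref{T0} and \ref{T1}).

In \cite{KK} the first part is deduced from the variational formula for the
Bergman kernel and from the behaviour of the kernel under translations and
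dilatations of $\l$. The second part rests on the regularized Dirichlet
integrals of \cite{KK0}, a method extended to all genera in \cite{KK2}. The
closest earlier work, and the simplest proof known to us, is that of Kokotov
and Strachan \cite{KS}. They take the first part from \cite{KK}, differentiate
each factor of the closed formula by a Rauch formula, and insert the explicit
kernel. They then recognize the resulting sum as a partial fraction expansion
of $(\l''/\l')'$, and finish by computing and comparing several Taylor
expansions in two local coordinates.

Our observation is that each part says that the residues of one differential
add up to zero. Fix a critical point $P_m$ with critical value $\l_m$. Let $W$
be the normalized differential of the second kind with a double pole at $P_m$,
and let $y=d\l/dz$. The two differentials are
$$
\frac{(\l-\l_m)\,W^2}{d\l}
\qquad\mbox{and}\qquad
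\frac{\p\ln y}{\p\l_m}\;d\ln y\,,
$$
where the derivative is taken at fixed $\l$. In both cases the residues away
from $P_m$ are the terms of the sum to be evaluated, and the residue at $P_m$
is read off from the square of a Laurent series.

The logarithmic derivative $d\ln y$ already occurs in \cite{KS}, where
Proposition \ref{P2} is proved by the computation described above. Lemma
\ref{L1} is the classical formula of Rauch \cite{R} with its usual proof.
Residue arguments are common on Hurwitz spaces (see, e.g., \cite{Mi}), but we
have not seen these two differentials used for the present purpose.

The whole proof is in Section 3, and the $G$-function is written down in
Section 4. Section 5 is a supplement on which nothing else depends. It
recovers, with corrected constants, the formula of \cite{KK} for $|\tau_I|^2$
in higher genus.

\section{Preliminaries}

\subsection{Frobenius structures on Hurwitz spaces}

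A point of $H_{g,N}(k_1,\dots,k_l)$ is a compact Riemann surface $\L$ of genus
$g$ with a meromorphic function $\l$ of degree $N$. The function has poles
$\infty_1,\dots,\infty_l$ of orders $k_1,\dots,k_l$, and $d\l$ has
$M=2g+l+N-2$ simple zeros $P_1,\dots,P_M$ with distinct values
$\l_n=\l(P_n)$. Adding a canonical basis of $a$- and $b$-cycles gives the space
$\hat H_{g,N}(k_1,\dots,k_l)$. The $\l_n$ are local coordinates on it, and we
write $\p_m=\p/\p\l_m$. We work locally and fix branches of all roots and
logarithms. Near $P_n$ and $\infty_s$ we use the parameters
$$
x_n=(\l-\l_n)^{1/2},\qquad \zeta_s=\l^{-1/k_s},
$$
and for a differential $\alpha$ we write $\alpha(P_n)$ for the value of
$\alpha/dx_n$ at $P_n$.

A Frobenius structure is determined by a primary differential $\phi$
(\cite{D}, Lecture 5). We need only the following property, which is part of
the definition of each of the five types of primary differentials.

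\begin{itemize}
\item[$(*)$] The differential $\phi$ depends holomorphically on
$\l_1,\dots,\l_M$. It is holomorphic on $\L$, except possibly for poles at the
$\infty_s$ and for increments of the form ${\rm const}\cdot d\l$ along the
$b$-cycles. Its principal parts in the parameters $\zeta_s$, its increments and
its $a$-periods do not depend on $\l_1,\dots,\l_M$.
\end{itemize}

The structure is defined where all $\phi(P_n)\neq0$. Its metric is
$\sum_n\xi_n\,d\l_n^2$ with $\xi_n=\Res_{P_n}(\phi^2/d\l)=\frac12\phi(P_n)^2$,
so its rotation coefficients are
\begin{equation}\label{rot}
\gamma_{nm}=\frac{\p_m\sqrt{\xi_n}}{\sqrt{\xi_m}}
=\frac{\p_m\,\phi(P_n)}{\phi(P_m)}\,,\qquad n\ne m .
\end{equation}

\subsection{The tau-functions and the $G$-function}

The isomonodromic tau-function and the $G$-function are defined by
(see \cite{D}, \cite{DZ})
\begin{equation}\label{tauI}
\p_m\ln\tau_I=H_m:=\frac12\sum_{n\neq m}\gamma_{nm}^2(\l_m-\l_n),
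\qquad
G=\ln\tau_I-\frac1{48}\ln\prod_{n=1}^M\xi_n .
\end{equation}

The Bergman kernel $B(P,Q)$ is the symmetric bidifferential with zero
$a$-periods which is holomorphic off the diagonal and, in any local parameter
$x$, has the form
$$
B(P,Q)=\Big(\frac1{(x(P)-x(Q))^2}+\frac16S_B(x(P))+o(1)\Big)\,dx(P)\,dx(Q),
\qquad Q\to P .
$$
The coefficient $S_B$ is a projective connection \cite{Fay}, that is,
\begin{equation}\label{proj}
S_B(x)=S_B(z)\Big(\frac{dz}{dx}\Big)^2+\{z,x\},
\qquad
\{z,x\}=\psi'-\frac12\psi^2,\quad \psi=\frac{z''(x)}{z'(x)}\,.
\end{equation}
We write $S_B(P_m)$ for its value at $P_m$ in the parameter $x_m$. The Bergman
tau-function \cite{KK0} is defined by
$$
\p_m\ln\tau_B=-\frac1{12}S_B(P_m).
$$
Throughout, tau-functions are understood up to a constant factor and $G$ up to
an additive constant.

\section{Isomonodromic tau-function and the residue theorem}

Fix $m$ and put $x=x_m$. A dot denotes the derivative with respect to $\l_m$ at
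a fixed value of $\l$. The parameters $\zeta_s$ and $x_n$, $n\neq m$, do not
involve $\l_m$. Near $\infty_s$ and these $P_n$ the dot therefore just
differentiates the coefficients of a local expansion. Near $P_m$ there is an
extra term, because
$$
\dot x=-\frac1{2x}\,.
$$
For a function of $x$ and $\l_1,\dots,\l_M$, the symbol $\p_m$ means the
derivative at fixed $x$.

\subsection{The Hamiltonians and the Bergman tau-function}

Let $W(P)=B(P,Q)/dx(Q)\big|_{Q=P_m}$. This differential has zero $a$-periods
and a single pole, at $P_m$, where
\begin{equation}\label{W}
W=\Big(\frac1{x^2}+\frac16S_B(P_m)+O(x)\Big)dx .
\end{equation}

\begin{lemma}\label{L1}
If $\phi$ has property $(*)$, then $\dot\phi=\frac12\phi(P_m)\,W$.
\end{lemma}
{\bf Proof.} By $(*)$, the differential $\dot\phi$ is single-valued, is
holomorphic outside $P_m$ and has zero $a$-periods. Near $P_m$ write
$\phi=dF(x)$. Then
$$
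\dot\phi=d\Big(\p_mF-\frac{F'(x)}{2x}\Big)
=\Big(\frac{\phi(P_m)}{2x^2}+O(1)\Big)dx .
$$
So $\dot\phi-\frac12\phi(P_m)W$ is holomorphic with zero $a$-periods, and
hence vanishes. $\square$

\begin{proposition}\label{P1}
In every genus and for every primary differential,
$H_m=\frac1{24}S_B(P_m)$. Consequently $\tau_I=\tau_B^{-1/2}$.
\end{proposition}
{\bf Proof.} Lemma \ref{L1} and (\ref{rot}) give $\gamma_{nm}=\frac12W(P_n)$.
The differential $(\l-\l_m)W^2/d\l$ is regular at the poles of $\l$, so it can
have poles only at $P_1,\dots,P_M$. For $n\ne m$ its residue at $P_n$ is
$$
\frac12(\l_n-\l_m)W(P_n)^2=-2\gamma_{nm}^2(\l_m-\l_n),
$$
and these residues add up to $-4H_m$. Near $P_m$ the differential equals
$\frac x2\,(W/dx)^2\,dx$, and by (\ref{W}) its residue there is
$\frac16S_B(P_m)$. Hence $-4H_m+\frac16S_B(P_m)=0$. $\square$

\subsection{The Schwarzian derivative in genera $0$ and $1$}

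For $g=0$ let $z:\L\to{\mathbb P}^1$ be an isomorphism with
$z=\l^{1/k_1}+O(1)$ at $\infty_1$. For $g=1$ let $dz$ be the holomorphic
differential with $a$-period $1$, and let $\sigma$ be its $b$-period. In both
cases $\omega=dz$ has property $(*)$ and has no zeros. Put
\begin{equation}\label{Pi}
f_n=\frac{dz}{dx_n}\Big|_{P_n},\qquad
h_s=\frac{dz}{d\zeta_s}\Big|_{\infty_s},\qquad
\Pi=\frac{\prod_{n=1}^Mf_n}{\prod_s h_s^{k_s+1}}\,,
\end{equation}
where $s=2,\dots,l$ if $g=0$ and $s=1,\dots,l$ if $g=1$.

\begin{proposition}\label{P2}
For $g=0$ and $g=1$ one has $\p_m\ln\Pi=\{z,x\}\big|_{x=0}$.
\end{proposition}
{\bf Proof.} Consider the meromorphic functions
$$
y=\frac{d\l}{\omega}\,,\qquad u=-\frac{\dot y}{y}=\frac{\dot\omega}{\omega}
$$
on $\L$, and the differential $u\,dy/y$. The function $u$ is holomorphic
outside $P_m$, and
$$
u(P_n)=\p_m\ln f_n\quad(n\neq m),\qquad u(\infty_s)=\p_m\ln h_s .
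$$
The function $y$ has order $1$ at $P_n$ and order $-(k_s+1)$ at $\infty_s$,
with $s$ as in (\ref{Pi}). Its only other possible zero or pole is $\infty_1$
in genus $0$. That point contributes no residue: $\omega$ has a pole there and
$\dot\omega$ does not, so $u(\infty_1)=0$. Thus the residues of $u\,dy/y$
outside $P_m$ add up to $\p_m\ln(\Pi/f_m)$.

Near $P_m$ we have $y=2x/f(x)$, where $f=dz/dx$. With $\psi=f'/f$ this gives
$$
\frac{dy}{y}=\Big(\frac1x-\psi\Big)dx,\qquad
u=\p_m\ln f+\frac1{2x}\Big(\frac1x-\psi\Big).
$$
The constant term of $(1/x-\psi)^2$ is $\psi(0)^2-2\psi'(0)=-2\{z,x\}|_{x=0}$.
Therefore the residue at $P_m$ is $\p_m\ln f_m-\{z,x\}|_{x=0}$. The sum of all
residues is zero, which is the assertion. $\square$

\subsection{Calculation of $\tau_I$}

Let $\eta$ be the Dedekind eta-function.

\begin{proposition}\label{P3}
One has $\tau_I=\Pi^{1/24}$ for $g=0$, and
$\tau_I=\eta(\sigma)^{-1}\,\Pi^{1/24}$ for $g=1$.
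\end{proposition}
{\bf Proof.} By Propositions \ref{P1}, \ref{P2} and the rule (\ref{proj}),
\begin{equation}\label{key}
24\,\p_m\ln\tau_I=\p_m\ln\Pi+S_B(z)f_m^2 .
\end{equation}
If $g=0$, then $B=dz\,dw/(z-w)^2$ and $S_B(z)=0$.

If $g=1$, then $B=-(\ln\theta)''(z-w)\,dz\,dw$, where $\theta$ is the odd
Jacobi theta-function with modulus $\sigma$. The heat equation
$\theta''=4\pi i\,\p_\sigma\theta$ and Jacobi's identity
$\theta'(0)={\rm const}\cdot\eta^3$ give
$$
S_B(z)=-2\,\frac{\theta'''(0)}{\theta'(0)}=-24\pi i\,\frac{d\ln\eta}{d\sigma}\,.
$$
Along the $b$-cycle $(\ln\theta)'$ increases by $-2\pi i$, so
$\oint_bW=2\pi if_m$. By Lemma \ref{L1},
$\p_m\sigma=\oint_b\dot\omega=\pi if_m^2$. Hence the last term of (\ref{key})
is $-24\,\p_m\ln\eta(\sigma)$. $\square$

\section{The $G$-function in genera $0$ and $1$}

\subsection{General formulas}

Substituting Proposition \ref{P3} into (\ref{tauI}) gives Theorems 1 and 2 of
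\cite{KK}.

\begin{theorem}\label{T0}
For any primary differential $\phi$ on $H_{0,N}(k_1,\dots,k_l)$,
$$
G=\frac1{24}\ln\frac{\prod_{m=1}^Mf_m}{\prod_{s=2}^lh_s^{k_s+1}}
-\frac1{48}\ln\prod_{m=1}^M\Res_{P_m}\frac{\phi^2}{d\l}\,.
$$
\end{theorem}

\begin{theorem}\label{T1}
For any primary differential $\phi$ on $\hat H_{1,N}(k_1,\dots,k_l)$,
$$
G=\frac1{24}\ln\frac{\prod_{m=1}^Mf_m}{\prod_{s=1}^lh_s^{k_s+1}}
-\frac1{48}\ln\prod_{m=1}^M\Res_{P_m}\frac{\phi^2}{d\l}-\ln\eta(\sigma).
$$
\end{theorem}

In genus $1$ we have $M=\sum_s(k_s+1)$. So in Theorem \ref{T1} the numbers
$f_m$ and $h_s$ may be computed from any nonzero holomorphic differential.

\subsection{Examples}

The three examples of \cite{KK} now follow. If $\phi=dz$, then
$\xi_m=\frac12f_m^2$ and the $f_m$ cancel from $G$.

\medskip
{\it Coxeter group $A_{N-1}$.} Here $g=0$, $l=1$ and $\phi=dz$, so $G$ is
constant.

\medskip
{\it Extended affine Weyl group $\tilde W^k(A_{N-1})$.} Here
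$\l=z^k+b_1z^{k-1}+\dots+b_Nz^{k-N}$ and $\phi=dz/z$. We have
$\xi_m=\frac12f_m^2/z(P_m)^2$, $\prod_mz(P_m)={\rm const}\cdot b_N$ and
$h_2^{N-k}=b_N$. In terms of the flat coordinate $t_N$ defined by
$b_N=(-1)^Ne^{(N-k)t_N}$,
$$
G=\frac1{24}\Big(1-\frac{N-k+1}{N-k}\Big)\ln b_N=-\frac{t_N}{24}\,,
$$
as first found in \cite{St}.

\medskip
{\it Jacobi group $J(A_{N-1})$.} Here $g=1$, $l=1$ and $\phi=dz$. Two of the
flat coordinates are $t_0=\sigma$ and
$t_N=\Res_{\infty_1}z\,\l^{-(N-1)/N}d\l=-Nh_1$. Hence
$$
G=-\ln\eta(t_0)-\frac{N+1}{24}\ln t_N .
$$
This is the case in which \cite{KK} settled a conjecture of \cite{St}. (The
preprint \cite{KK} prints $t_N$ in place of $\ln t_N$.)

\section{Remarks on genus $g\geq2$}

Proposition \ref{P1} also leads to the formula of \cite{KK} for $|\tau_I|^2$.
Here we claim no new method. As in \cite{KK0}, we vary a Liouville action in
the manner of \cite{ZT1} and use the formula of Zograf and Takhtajan for the
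determinant of the Laplacian.

Let $e^\chi|d\l|^2$ be the metric of curvature $-1$ on $\L$, so that
$2\chi_{\l\bar\l}=e^\chi$. Let $\Delta$ be its Laplacian and ${\mathbb B}$ the
matrix of $b$-periods. List the points $P_1,\dots,P_M,\infty_1,\dots,\infty_l$
as $D_j$, call their local parameters $x_j$, and let $d_j$ be the order of
$d\l$ at $D_j$. Define $\chi_j$ by $e^{\chi_j}|dx_j|^2=e^\chi|d\l|^2$. It is a
smooth function of $x_j$ and $\l_1,\dots,\l_M$ (see \cite{AB}), and
\begin{equation}\label{chi}
\chi=\chi_j-d_j\ln|x_j|^2+{\rm const}.
\end{equation}
Let $\L_\epsilon$ be $\L$ with the discs $|x_j|\le\epsilon$ removed, and put
$$
\Phi=|\chi_\l|^2+e^\chi,\qquad
I_\epsilon=\frac i2\int_{\L_\epsilon}\Phi\,d\l\wedge d\bar\l,\qquad
I=\lim_{\epsilon\to0}\Big(I_\epsilon+2\pi\sum_jd_j^2\ln\epsilon\Big),
$$
$$
{\mathbb S}=-\frac{I}{24\pi}+\frac1{12}\sum_jd_j\,\chi_j(D_j).
$$
The limit exists by (\ref{chi}).

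\begin{theorem}\label{T2}
For $g\geq2$,
$$
|\tau_I|^2=e^{{\mathbb S}}
\left(\frac{\det\Im\,{\mathbb B}}{\det\Delta}\right)^{1/2}.
$$
By (\ref{tauI}), this determines the real part of $G$.
\end{theorem}
{\bf Proof.} Let $S_F$ be the Fuchsian projective connection. In the parameter
$x=x_m$ it equals $(\chi_m)_{xx}-\frac12(\chi_m)_x^2$. The Liouville equation
gives $\dot\Phi=(\dot\chi\chi_{\bar\l})_\l+(\dot\chi\chi_\l)_{\bar\l}$. Let
$C_j$ be the positively oriented circle $|x_j|=\epsilon$. By the Stokes theorem,
$$
\p_mI_\epsilon=\frac i2\sum_j\oint_{C_j}\dot\chi\,
(\chi_\l\,d\l-\chi_{\bar\l}\,d\bar\l)-\frac i2\oint_{C_m}\Phi\,d\bar\l ,
$$
where the last term accounts for the motion of $C_m$. Near $D_j$ we have
$\dot\chi=\p_m\chi_j$ if $j\neq m$, while near $P_m$ we have
$\dot\chi=\p_m\chi_m-\chi_\l$. By (\ref{chi}), the terms with $\p_m\chi_j$ tend
to $2\pi\sum_jd_j\,\p_m\chi_j(D_j)$. What remains is
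$$
-\frac i2\oint_{C_m}\big(\chi_\l^2\,d\l+e^\chi d\bar\l\big)
=-\frac i2\oint_{C_m}\Big[\Big((\chi_m)_x-\frac1x\Big)^2\frac{dx}{2x}
+e^{\chi_m}\frac{d\bar x}{2x}\Big].
$$
Expand $\chi_m$ in $x$ and $\bar x$. Since
$\oint\bar x\,x^{-2}dx=\oint x^{-1}d\bar x=0$, this expression equals
$-\pi S_F(P_m)+O(\epsilon)$. All the limits are locally uniform in
$\l_1,\dots,\l_M$, so
\begin{equation}\label{dS}
\p_m{\mathbb S}=\frac1{24}S_F(P_m).
\end{equation}

We now quote the formula of \cite{ZT2} (see also \cite{Fay2}). Identify
$(1,0)$-covectors on the Teichm\"uller space with holomorphic quadratic
differentials, normalized so that
$d{\mathbb B}_{\alpha\beta}=2\pi i\,\omega_\alpha\omega_\beta$ for the
normalized holomorphic differentials $\omega_\alpha$. Then
$$
\p\ln\frac{\det\Delta}{\det\Im\,{\mathbb B}}=-\frac16(S_B-S_F).
$$
Moving $\l_m$ reglues a disc around $P_m$ by a translation in $\l$. So $\p_m$
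pairs with a quadratic differential $q$ as a constant times
$\Res_{P_m}(q/d\l)$. The constant is $1$, because Lemma \ref{L1} gives
$\p_m{\mathbb B}_{\alpha\beta}=\pi i\,\omega_\alpha(P_m)\omega_\beta(P_m)$.
Together with (\ref{dS}) and Proposition \ref{P1}, this yields
$$
\p_m\Big({\mathbb S}-\frac12\ln\frac{\det\Delta}{\det\Im\,{\mathbb B}}\Big)
=\frac1{24}S_F(P_m)+\frac1{24}(S_B-S_F)(P_m)=\p_m\ln|\tau_I|^2 .
$$
The functions differentiated on the two sides are real, so they differ by a
constant. $\square$

\begin{remark}
{\rm For $k_1=\dots=k_l=1$, the coefficients in ${\mathbb S}$ of the integral,
of the terms at the $P_m$ and of the terms at the poles are $-\frac1{24\pi}$,
$\frac1{12}$ and $-\frac16$. With the cut-off $|\l-\l_m|>\rho$, $|\l|<1/\rho$,
the counterterm is $(8N+M)\pi\ln\rho$. The preprint \cite{KK} prints
$\frac1{24\pi}$, $\frac13$, $-\frac13$ and $(8N+4M)\pi\ln\rho$ instead. Those
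values need correcting; with that counterterm the limit is not even finite.}
\end{remark}

\end{document}
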